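# A short proof of the unimodality theorem for powers of positive stable laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon determined for which $(\alpha,r)$ the power $Z_\alpha^r$ of a positive $\alpha$-stable random variable is unimodal. We give an elementary proof of his whole theorem. Unimodality follows from one integration by parts in the convolution equation of the stable density. One application of the Cauchy–Schwarz inequality then gives an upper bound for the boundary curve that improves both of Simon's upper bounds and is asymptotically exact at the cusp.

## 1. Introduction

Let $0<\alpha<1$ and $\beta=1-\alpha$. Let $Z=Z_\alpha$ be the positive random variable with $\mathbb E e^{-\lambda Z}=e^{-\lambda^\alpha}$. For $r\in\mathbb R$, put
$$F_{\alpha,r}(\lambda)=(\alpha\lambda^\alpha-r)e^{-\lambda^\alpha}.$$
A random variable with a continuous density on $(0,\infty)$ is *unimodal* if, for some $a\ge0$, the density is nondecreasing on $(0,a)$ and nonincreasing on $(a,\infty)$. It is *monotone* if one can take $a=0$. The constant $Z^0$ counts as unimodal and not monotone, and we assume $r\ne0$ in the proofs. We write CM for "completely monotone".

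**Theorem** (Simon [10]).

**(a)** *If $r>-\alpha$, then $Z^r$ is unimodal and not monotone.*

**(b)** *$Z^{-\alpha}$ is unimodal. It is monotone if and only if $\alpha\le1/2$.*

**(c)** *There is an increasing homeomorphism $R:[1/2,1)\to[1/2,\infty)$ such that, for $r<-\alpha$,*
$$Z^r\text{ is unimodal}\iff Z^r\text{ is monotone}\iff F_{\alpha,r}\text{ is CM}\iff \alpha\le\tfrac12\ \text{ or }\ r\le-R(\alpha).$$
*Moreover,*
$$\frac1{4\beta}\le R(\alpha)\le\min\Big\{\frac{\alpha}{\sin^2\pi\alpha},\ \frac\alpha\beta\Big\}.\tag{1}$$
*In particular, $R(\alpha)\sim\alpha$ as $\alpha\to1/2$ and $R(\alpha)\asymp1/\beta$ as $\alpha\to1$. The set $D$ of pairs $(\alpha,r)$ for which $Z^r$ is not unimodal is an unbounded open domain with a cusp at $(1/2,-1/2)$.*

### Earlier work

The only proof of the full theorem that I know is the one in [10]. Its unimodality part combines three ingredients:

- Kanter's multiplicative factorization of $Z$ [5], which comes from a contour integral of Chernin and Ibragimov;
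- the concavity of Kanter's trigonometric function, proved by a delicate computation with Euler's cotangent series;
- the Cuculescu–Theodorescu theorem on multiplicative strong unimodality [1].

The two upper bounds in (1) have separate proofs there. The first uses Pillai's Lévy measure [6] and an integral representation of the Mittag-Leffler function. The second uses a factorization theorem of Shanbhag, Pestana and Sreehari [9].

Parts of the theorem can be reached in other ways. The case $r=1$ follows from the theorems of Wolfe [14] and Yamazato [15] on self-decomposable laws. Unimodality for $\alpha\le1/2$ follows from [11]. Jedidi and Simon [4] derive the factorization of [9] from Kanter's. Ferreira and Simon [3] use Meijer $G$-functions to prove a stronger form of the concavity lemma.

### What is new

The proof below uses none of these results. It has two new steps.

1. Identity (7) gives unimodality for all $\alpha$ and all $r\ge-\alpha$ at once. It replaces the three ingredients listed above.
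2. The single estimate
$$R(\alpha)\le\alpha+\frac{\pi\alpha}{\sin\pi\alpha}\big(\sqrt\alpha-\sqrt\beta\big)^2\le\frac{(1-\sqrt{\alpha\beta})^2}{\beta}\qquad(\alpha\ge1/2)\tag{2}$$
implies both upper bounds in (1). As a by-product, we obtain the exact shape of the cusp: $R(\alpha)-\alpha\sim\pi(\alpha-\frac12)^2$.

Several ideas are borrowed, and all are proved here in full. The comparison of two critical points in Section 3 is modelled on the classical argument for one-sided self-decomposable laws ([14], [15], [7, §53]). The Laplace transform criterion, the lower bound in (1) and the monotonicity of $R$ follow [10]. So does the use of a logarithmic derivative for the upper bound, which we apply to $-F'_{\alpha,r}$ instead of $F_{\alpha,r}$. Inequality (9) is a known bound for the Mittag-Leffler function [12], and we prove it as in [13].

## 2. Preliminaries

Let $f$ be the density of $Z$, and let $c=\alpha/\Gamma(\beta)$. We use the following textbook facts ([2, XIII.4 and XVII.6], [7, §14], [8, Chapters 1 and 3]).

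* $Z$ is infinitely divisible, with no drift and with Lévy density $cx^{-1-\alpha}$. Its characteristic function decays faster than any power, so $f$, extended by zero, is smooth on $\mathbb R$. Hence $f$ and $f'$ vanish to infinite order at $0$.
* One has $f(x)=x^{-1-\alpha}W_\alpha(x^{-\alpha})$, where
$$W_\alpha(z)=\frac1\pi\sum_{n\ge1}\frac{\Gamma(1+n\alpha)\sin(\pi n\alpha)}{n!}(-z)^{n-1},\qquad W_\alpha(0)=c.$$
The series converges locally uniformly in $(\alpha,z)\in(0,1)\times\mathbb C$. In particular, $f$ is analytic on $(0,\infty)$.
* The CM functions are the Laplace transforms of positive measures on $[0,\infty)$. They are log-convex, and they remain CM under the substitution $\lambda\mapsto\lambda^\gamma$ for $0<\gamma<1$. If $H>0$ and $-H'/H$ is CM, then $H$ is CM, by Leibniz's rule and induction.

**Lemma 1.** *The density $f$ is positive on $(0,\infty)$, and $\varphi(x)=1+xf'(x)/f(x)$ satisfies*
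$$\varphi(x)\ge n-(n/c)^{1/\alpha}x\qquad(n=2,3,\dots).$$
*In particular, $\varphi(0+)=+\infty$.*

*Proof.* Put $\theta=(n/c)^{1/\alpha}$. Then $ne^{-\theta x}\le n(\theta x)^{-\alpha}=cx^{-\alpha}$. So the Lévy density of $Z$ dominates $ne^{-\theta x}/x$, which is that of a gamma variable with shape $n$ and rate $\theta$. Thus $Z$ is distributed as this gamma variable plus an independent $Y\ge0$, and
$$x^{1-n}e^{\theta x}f(x)=\frac{\theta^n}{(n-1)!}\,\mathbb E\big[(1-Y/x)_+^{n-1}e^{\theta Y}\big].$$
This function is nonnegative, nondecreasing, analytic and not identically zero, so it is positive. Its logarithmic derivative is nonnegative, which is the stated inequality. ∎

The series gives
$$-\varphi(x)=\alpha+\alpha\,\frac{zW_\alpha'(z)}{W_\alpha(z)},\qquad z=x^{-\alpha},\tag{3}$$
so $\varphi(\infty)=-\alpha$. We may therefore define, for every $\alpha\in(0,1)$,
$$R(\alpha)=-\inf_{x>0}\varphi(x)\in[\alpha,\infty).$$

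Given $r$, set $g(x)=x^{1-r}f(x)$. The density of $Z^r$ at the point $x^r$ equals $g(x)/|r|$, and
$$xg'(x)=(\varphi(x)-r)\,g(x).\tag{4}$$
By Lemma 1, $g'>0$ near $0$. By analyticity, the zeros of $g'$ are isolated.

## 3. Unimodality

**Proposition 2.** *If $r\ge-\alpha$, then $g'$ changes sign at most once. Consequently, $Z^r$ is unimodal.*

*Proof.* The Laplace transforms of $xf(x)$ and $cx^{-\alpha}$ are $\alpha\lambda^{-\beta}e^{-\lambda^\alpha}$ and $\alpha\lambda^{-\beta}$. Hence
$$xf(x)=c\int_0^x(x-y)^{-\alpha}f(y)\,dy.$$
For $0<v<1$, put
$$k(v)=c\,v^r(1-v)^{-\alpha},\qquad B(v)=\int_v^1k(w)\,\frac{dw}w.$$
Substituting $y=xv$ and then integrating by parts, we get
$$x^\alpha g(x)=\int_0^1g(xv)\,k(v)\,\frac{dv}v=\int_0^xB(y/x)\,g'(y)\,dy.\tag{5}$$
Applying $x\,\frac d{dx}$ to the first equality in (5), we get
$$x^{1+\alpha}g'(x)+\alpha x^\alpha g(x)=\int_0^xk(y/x)\,g'(y)\,dy.\tag{6}$$
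Both operations are legitimate, because $g$ and $g'$ vanish to infinite order at $0$ and $k$ is integrable near $1$.

Add $r$ times (5) to (6), and use $g(x)=\int_0^xg'(y)\,dy$. This gives
$$\boxed{\;x^{1+\alpha}g'(x)=\int_0^xN(x,y)\,g'(y)\,dy,\qquad N(x,y)=(k+rB)(y/x)-(\alpha+r)x^\alpha.\;}\tag{7}$$
Now $(k+rB)'(v)=\alpha k(v)/(1-v)>0$, and $\alpha+r\ge0$. Therefore **$N(x,y)$ is strictly increasing in $y$ and decreasing in $x$**.

Suppose that $g'$ changes sign at least twice, first at $a$ and next at $b$. Then $g'(a)=g'(b)=0$. Apart from isolated zeros, $g'>0$ on $(0,a)$ and $g'<0$ on $(a,b)$. Monotonicity in $y$ gives
$$0=\int_0^bN(b,y)g'(y)\,dy<N(b,a)\int_0^bg'(y)\,dy=N(b,a)\,g(b).$$
So $N(b,a)>0$, and hence $N(b,y)>0$ for $a<y<b$. Using this, and then monotonicity in $x$, we obtain
$$0=\int_0^bN(b,y)g'(y)\,dy<\int_0^aN(b,y)g'(y)\,dy\le\int_0^aN(a,y)g'(y)\,dy=0,$$
a contradiction.

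Thus $g$ either increases throughout, or increases and then decreases. Since $x\mapsto x^r$ is monotone, $Z^r$ is unimodal. ∎

## 4. The threshold for monotonicity

**Lemma 3.** *For every $r\neq0$,*
$$Z^r\text{ is monotone}\iff r\le-R(\alpha)\iff F_{\alpha,r}\text{ is CM}.$$

*Proof.* Since $g'>0$ near $0$, the variable $Z^r$ is monotone if and only if $g'\ge0$ everywhere. By (4), this means $\varphi\ge r$, that is, $r\le-R(\alpha)$.

The continuous integrable function $(\varphi-r)f=(xf)'-rf$ has Laplace transform $F_{\alpha,r}$. By Bernstein's theorem and uniqueness of Laplace transforms, it is nonnegative if and only if $F_{\alpha,r}$ is CM. ∎

**Proposition 4.** *If $\alpha\le1/2$, then $R(\alpha)=\alpha$. If $\alpha\ge1/2$, then (1) and (2) hold.*

*Proof.* **Upper bound.** Let $s\ge0$ and $r=-\alpha(1+s)$. Then $F_{\alpha,r}>0$, and the function $H=-F_{\alpha,r}'=\alpha^2\lambda^{-\beta}(\lambda^\alpha+s)e^{-\lambda^\alpha}$ satisfies
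$$-\frac{H'}H=\frac\beta\lambda+\alpha\lambda^{-\beta}-\frac{\alpha\lambda^{-\beta}}{\lambda^\alpha+s}.\tag{8}$$
If (8) is CM, then so are $H$ and $F_{\alpha,r}$, and Lemma 3 gives $R(\alpha)\le\alpha(1+s)$.

For $\alpha\le1/2$, take $s=0$. Then (8) equals $(\beta-\alpha)/\lambda+\alpha\lambda^{-\beta}$, which is CM. Hence $R(\alpha)=\alpha$.

For $\alpha>1/2$, take $s=\pi(\sqrt\alpha-\sqrt\beta)^2/\sin\pi\alpha$. The CM function $s/(\lambda^\alpha+s)$ is the Laplace transform of a probability measure. The tail $u(x)$ of this measure is nonincreasing and has Laplace transform $\hat u(\lambda)=\lambda^{-\beta}/(\lambda^\alpha+s)$. So (8) is the Laplace transform of
$$\beta+cx^{-\alpha}-\alpha u(x),$$
and it suffices to show that this function is nonnegative.

Put $q=sx^\alpha/\Gamma(1+\alpha)$. Inverting $(1+s\lambda^{-\alpha})\hat u=1/\lambda$ gives, for almost every $x$,
$$1=u(x)+\frac s{\Gamma(\alpha)}\int_0^x(x-y)^{\alpha-1}u(y)\,dy\ \ge\ (1+q)\,u(x).\tag{9}$$
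By the reflection formula, $cx^{-\alpha}q=(\sqrt\alpha-\sqrt\beta)^2$. The Cauchy–Schwarz inequality and (9) now give
$$(\beta+cx^{-\alpha})(1+q)\ \ge\ \Big(\sqrt\beta+\sqrt{cx^{-\alpha}q}\Big)^2=\alpha\ \ge\ \alpha u(x)(1+q).$$
This proves the first inequality in (2).

**Comparison with (1).** The function $\alpha\mapsto\pi\alpha\beta/\sin\pi\alpha=\Gamma(1+\alpha)\Gamma(2-\alpha)$ is log-convex on $[0,1]$ and symmetric about $1/2$. It therefore lies between $\pi/4$ and $1$, so that
$$\pi\alpha\beta\le\sin\pi\alpha\le4\alpha\beta.$$
Write $m=\sqrt{\alpha\beta}$. The left inequality gives $R(\alpha)\le\alpha+(1-2m)/\beta=(1-m)^2/\beta$, which completes (2). Since $1-m\le1-\beta=\alpha$ and $1-m\le1/(4m)$, we obtain
$$R(\alpha)\le\frac{\alpha^2}\beta\le\frac\alpha\beta\qquad\text{and}\qquad R(\alpha)\le\frac\alpha{(4\alpha\beta)^2}\le\frac\alpha{\sin^2\pi\alpha}.$$

**Lower bound.** Write $R=R(\alpha)$. By Lemma 3, $F=F_{\alpha,-R}$ is CM, hence log-convex. So, with $t=\lambda^\alpha+R/\alpha>1$, the function $-F'/F=\alpha\lambda^{-\beta}(1-1/t)$ is nonincreasing in $\lambda$. Taking its logarithmic derivative gives $\alpha t-R\le\beta t(t-1)$, that is,
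$$R\ge t-\beta t^2\qquad\text{for all }t>R/\alpha.$$
If $\alpha\ge1/2$ and $R<1/(4\beta)$, then $t=1/(2\beta)$ is admissible and gives $R\ge1/(4\beta)$, a contradiction. ∎

**Lemma 5.** *$R$ is continuous and strictly increasing on $(0,1)$.*

*Proof.* Let $0<\gamma<1$ and $r=-R(\alpha)$. The function $F_{\gamma\alpha,\gamma r}(\lambda)=\gamma F_{\alpha,r}(\lambda^\gamma)$ is CM. Hence $R(\gamma\alpha)\le\gamma R(\alpha)<R(\alpha)$.

Now let $\alpha$ range over a compact interval $I\subset(0,1)$. By Lemma 1 with $n=2$, there is $\delta\in(0,1)$ such that $\varphi\ge0$ on $(0,\delta]$ for all $\alpha\in I$. Since $\inf\varphi<0$, formula (3) gives
$$R(\alpha)=\alpha+\alpha\max_{0\le z\le1/\delta}\frac{zW_\alpha'(z)}{W_\alpha(z)}.$$
The quotient is jointly continuous on the compact set $I\times[0,1/\delta]$, so $R$ is continuous. ∎

## 5. Proof of the theorem

By Proposition 4, $R(\alpha)=\alpha$ for $\alpha\le1/2$, while $R(\alpha)\ge1/(4\beta)>\alpha$ for $\alpha>1/2$. Parts (a) and (b) follow from this, Proposition 2 and Lemma 3.

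If $r<-\alpha$, then $g(x)\sim cx^{-r-\alpha}\to\infty$ as $x\to\infty$. So the density of $Z^r$ tends to infinity at $0$, and $Z^r$ is unimodal if and only if it is monotone. Lemma 3 gives the other equivalences in (c), and Proposition 4 gives (1).

Since $R(1/2)=1/2$ and $R(1-)=\infty$, Lemma 5 shows that $R$ is a homeomorphism from $[1/2,1)$ onto $[1/2,\infty)$. Therefore
$$D=\{(\alpha,r):\ 1/2<\alpha<1,\ -R(\alpha)<r<-\alpha\}$$
is open, connected and unbounded. The asymptotics of $R$ stated in (c) follow from (1), which also gives
$$0<R(\alpha)-\alpha\le\alpha\cot^2\pi\alpha=O\big((\alpha-\tfrac12)^2\big)\qquad(\alpha\downarrow\tfrac12).$$
Thus the two boundary curves of $D$ meet tangentially at $(1/2,-1/2)$, forming a cusp. ∎

## 6. Complement: the exact shape of the cusp

This section is not needed for the theorem.

**Corollary 6.** *As $\varepsilon=\alpha-\frac12\downarrow0$, one has $R(\alpha)-\alpha\sim\pi\varepsilon^2$.*

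*Proof.* Since $(\sqrt\alpha-\sqrt\beta)^2=1-\sqrt{1-4\varepsilon^2}\sim2\varepsilon^2$, inequality (2) gives $R(\alpha)-\alpha\le(\pi+o(1))\varepsilon^2$.

For the reverse inequality, write $W_\alpha(z)=c(1+a_1z+a_2z^2+\cdots)$. The series shows that $a_1\sim2\sqrt\pi\,\varepsilon$ and $a_2\to-1/4$. Uniformly for $\alpha$ near $1/2$,
$$zW_\alpha'(z)/W_\alpha(z)=a_1z+(2a_2-a_1^2)z^2+O(z^3)\qquad(z\to0).$$
Taking $z=a_1$ in (3) gives $R(\alpha)-\alpha\ge\alpha a_1^2\big(\tfrac12+o(1)\big)=(\pi+o(1))\varepsilon^2$. ∎
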